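\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Vac}{\mathcal{V}_{ac}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ov}{\overline}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{The spectral type of free Aleksandrov--Clark measures}
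\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An inner multiplier of the full Fock space over $\C^d$ has a family of Clark row isometries, indexed by the unit circle, which are rank-one perturbations of one another. For $d=1$ they are singular and pairwise disjoint. We prove that for $d\geq 2$ and every $F_\sigma$ subset $E$ of the circle, there is a free inner function whose Clark row isometries are irreducible, absolutely continuous on $E$, and singular off $E$. There is also a free inner function whose Clark row isometries are all unitarily equivalent. It follows that the non-commutative Lebesgue decompositions defined by quadratic forms and by weak-$*$ continuity are different, contrary to a published statement.

We then give replacements for the classical results. Absolute continuity is detected by a reversed Cauchy transform, and the Aronszajn--Donoghue theorem holds for every free Schur function outside a null $F_\sigma$ set of parameters.
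\end{abstract}

\maketitle

\section{Introduction}

Let $b$ be an analytic self-map of the unit disk $\D$. For each $\alpha$ on the unit circle $\T$, the function $(1+\oa b)/(1-\oa b)$ has positive real part, and its Herglotz measure $\mu_\alpha$ is an \emph{Aleksandrov--Clark measure} of $b$. Let $Z_\alpha$ be multiplication by the independent variable on $H^2(\mu_\alpha)$, the closure of the polynomials in $L^2(\mu_\alpha)$. Clark \cite{Clark} showed that for inner $b$ these operators are the rank-one unitary perturbations of a compressed shift. The construction is useful because their spectral type can be read from $b$ (see \cite{Aron,Don} and the survey \cite{PS}):

\begin{thm}[Fatou, Aronszajn, Donoghue] \label{classical}
Let $b$ be an analytic self-map of $\D$.
\begin{enumerate}
\item If $b$ is inner, then every $Z_\alpha$ is singular.
\item The absolutely continuous parts of the $Z_\alpha$ are all unitarily equivalent.
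\item The singular parts of the $Z_\alpha$ are pairwise disjoint.
\end{enumerate}
\end{thm}

Jury and Martin \cite{JM} extended Clark's construction to the contractive multipliers of the full Fock space $F^2_d$, building on the Drury--Arveson theory of \cite{Jury}. The measures $\mu_\alpha$ become positive functionals on the free disk operator system, or \emph{non-commutative (NC) measures}. The operators $Z_\alpha$ become row isometries $\Pi_\alpha$, that is, representations of the Cuntz--Toeplitz algebra. Row isometries have a spectral theory of their own, due to Davidson, Li and Pitts \cite{DLP} and Kennedy \cite{Ken}: each one is the direct sum of an absolutely continuous part and a singular part. So each assertion of Theorem \ref{classical} has a meaning for every $d$.

Three later papers address these assertions. In \cite{JM-Fatou}, an NC measure is viewed as a quadratic form in $F^2_d$, and the Clark measures of a free inner function are shown to be singular as forms. In \cite[Section 1.1]{JM-LD} it is stated that the Lebesgue decomposition by forms agrees with the one by weak-$*$ continuity, which underlies \cite{DLP,Ken}. Together these would give (1). For rational inner functions, Jury, Martin and Shamovich \cite{JMS} obtain a partial version of (3), with a finite bound on the exceptions.

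This paper has two aims. The first is to show that for $d \geq 2$, innerness does not control the spectral type. The type can be prescribed as a function of $\alpha$.

\begin{thm} \label{mainA}
Let $d\geq 2$ and let $E\subseteq \T$ be an $F_\sigma$ set. There is a free inner function $b$, with $b(0)=0$, such that every $\Pi_\alpha$ is an irreducible Cuntz row isometry, $\Pi_\alpha$ is absolutely continuous for $\alpha\in E$, and $\Pi_\alpha$ is singular for $\alpha\notin E$.
\end{thm}

The set $E$ may be any open, closed or countable set, or any measurable set up to a null set. Thus (1) and (2) fail, and they cannot be rescued by discarding a small set of parameters. Since the $\Pi_\alpha$ are rank-one perturbations of one another, the Kato--Rosenblum theorem fails for Cuntz row isometries in the same strong sense. The perturbation can also have no effect at all:

\begin{thm} \label{mainB}
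Let $d\geq 2$. There is a free inner function $b$, with $b(0)=0$, such that all the $\Pi_\alpha$, $\alpha \in \T$, are unitarily equivalent to a single irreducible, absolutely continuous Cuntz row isometry.
\end{thm}

Consequently the two Lebesgue decompositions differ, and the closable NC measures do not form a hereditary cone (Corollary \ref{twoLD}). This contradicts the corresponding statements of \cite{JM-LD}. It does not contradict the Fatou theorem of \cite{JM-Fatou}, which concerns forms only.

The second aim is to find what holds in general. Theorem \ref{reverse} characterizes absolute continuity by a \emph{reversed} Cauchy transform, and Proposition \ref{innerCT} computes this transform from an inner $b$. Proposition \ref{hull} gives the exact relation between the two notions of absolute continuity. Finally, assertion (3) has an extension to all free Schur functions:

\begin{thm} \label{mainC}
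Let $b$ be a free Schur function and let $\pi$ be a singular row isometry. There is an $F_\sigma$ set $N \subset \T$ of Lebesgue measure zero such that $\Pi_\alpha$ is disjoint from $\pi$ for every $\alpha\notin N$. In particular, this holds when $\pi$ is the singular part of one member of the Clark family.
\end{thm}

Theorem \ref{mainB} shows that the singularity of $\pi$ cannot be dropped, even when $b$ is inner and $\pi$ is its own Clark row isometry.

The examples come from a class of free inner functions whose Clark row isometries are governed by Markov chains. Transience gives absolute continuity and recurrence gives singularity. Related ideas appear in \cite{GVWW}, where Taylor coefficients of Schur functions are read as first return amplitudes, and in \cite{DJ}, where Markov measures define representations of the Cuntz algebra. The new point is that a \emph{scalar} free inner function can carry the state of an infinite chain from one return to the next.

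\subsection{Preliminaries}

Fix a finite $d$. Hilbert spaces are separable, and inner products are conjugate linear in the first argument. Let $\F^d$ be the set of words in the letters $1,\dots,d$. For $\om=i_1\cdots i_n$ write $z^\om=z_{i_1}\cdots z_{i_n}$, and similarly for tuples of operators. The Fock space $F^2_d$ consists of the power series $\sum c_\om z^\om$ with square-summable coefficients, and $L_i$ is left multiplication by $z_i$. The unital norm-closed and weak-$*$ closed algebras generated by the $L_i$ are $\A$ and $L^\infty_d$. By taking Ces\`aro means, the polynomials of norm at most one are weak-$*$ dense in the unit ball of $L^\infty_d$ \cite{DP}. Hence the functionals on $\A$ which extend weak-$*$ continuously to $L^\infty_d$ form a norm-closed subspace.

A \emph{row isometry} $\Pi=(\Pi_1,\dots,\Pi_d)$ on $\cH$ obeys $\Pi_i^*\Pi_j=\delta_{ij}I$. It is \emph{Cuntz} if $\sum \Pi_i\Pi_i^*=I$, and \emph{irreducible} if it has no non-trivial reducing subspace. Two row isometries are \emph{disjoint} if they have no unitarily equivalent non-zero direct summands. A vector $\xi$ is \emph{cyclic} if the vectors $\Pi^\om\xi$ span $\cH$.

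An \emph{NC measure} is a positive functional on $\A+\A^*$. Each $x\in\cH$ defines one, $\mu_x$, by $\mu_x(L^\om)=\ip{x}{\Pi^\om x}$. Conversely, every NC measure $\mu$ arises in this way from a cyclic vector $\xi_\mu$ of a row isometry $\Pi_\mu$, and this pair is unique up to unitary equivalence \cite{JM}.

\begin{defn}
A vector $x$ is \emph{absolutely continuous} (AC) if $\mu_x|_{\A}$ extends weak-$*$ continuously to $L^\infty_d$. In this case $\mu_x$ is called \emph{weak-$*$ continuous}. The set of AC vectors is $\Vac=\Vac(\Pi)$. The row isometry $\Pi$ is \emph{absolutely continuous} if $\Vac=\cH$, and \emph{singular} if $\Vac$ contains no non-zero reducing subspace.
\end{defn}

In the terminology of \cite{Ken}, our singular row isometries are the direct sums of those of dilation type and of von Neumann type.

Call $x$ a \emph{bounded vector} if $\|p(\Pi)x\|\leq C\|p\|_{F^2_d}$ for some $C$ and all free polynomials $p$. Equivalently, $x=X1$ for a bounded $X:F^2_d\to\cH$ with $XL_i=\Pi_iX$. Bounded vectors form a linear space. It contains every \emph{wandering} vector, meaning every $x$ with $\ip{x}{\Pi^\om x}=0$ for all $\om\neq\emptyset$. By \cite[Theorem 2.7]{DLP}, $\Vac$ is a closed invariant subspace, equal to the union of the ranges of all such $X$. If $p$ is a polynomial then $Xp$ is a bounded vector, so
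\begin{equation} \label{DLP}
\Vac \text{ is the closure of the space of bounded vectors.}
\end{equation}
In particular, $\mu$ is weak-$*$ continuous if and only if $\Pi_\mu$ is absolutely continuous.

A \emph{free Schur function} is a power series $b$, with $|b(0)|<1$, such that right multiplication $M_bh=hb$ is a contraction on $F^2_d$. It is \emph{inner} if $M_b$ is an isometry. This is the function $B^R$ of \cite{JM}; reversing its words gives the left multiplier $B^L\in L^\infty_d$. Its Clark measures are determined by the free Herglotz formula \cite[Section 4]{JM}:
\begin{equation} \label{herglotz}
(1+\oa b)(1-\oa b)^{-1}= i c_\alpha+\mu_\alpha(I)+2\sum_{\om\neq\emptyset}\ov{\mu_\alpha(L^\om)}\,z^\om; \qquad c_\alpha\in\R .
\end{equation}
The \emph{Clark row isometries} of $b$ are $\Pi_\alpha:=\Pi_{\mu_\alpha}$.

\section{Free Cauchy transforms and absolute continuity} \label{sec:CT}

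Let $\Pi$ be a row isometry with cyclic vector $\xi$, and let $\mu=\mu_\xi$. Define the \emph{Cauchy transform} and the \emph{reversed Cauchy transform} of $x\in\cH$ to be the formal power series
$$ \mathcal{C}x:=\sum_\om \ip{\Pi^\om\xi}{x}z^\om, \qquad \widetilde{\mathcal{C}}x:=\sum_\om\ip{\Pi^\om x}{\xi}z^\om. $$
The first is the transform of \cite{JM}. It is injective, and $\mathcal{C}\Pi_i^*=L_i^*\mathcal{C}$.

The set $\{x:\ \mathcal{C}x\in F^2_d\}$ is the domain of the adjoint of the densely defined operator $p\mapsto p(\Pi)\xi$ from $F^2_d$ to $\cH$. It is dense exactly when the form $p\mapsto \mu(p^*p)$ is closable in $F^2_d$, and we then call $\mu$ \emph{closable}. It is $\{0\}$ exactly when this form is singular in the sense of Simon \cite{Simon}, and we then call $\mu$ \emph{form-singular}. These are the absolutely continuous and the singular NC measures of \cite{JM-Fatou,JM-LD}. The spectral type of $\Pi$ is governed by the other transform.

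\begin{thm} \label{reverse}
The space $\Vac(\Pi)$ is the closure of $\{x\in\cH:\ \widetilde{\mathcal{C}}x\in F^2_d\}$. In particular, $\mu$ is weak-$*$ continuous if and only if this set is dense.
\end{thm}

\begin{proof}
If $x=X1$ is a bounded vector, then $\ip{\Pi^\om x}{\xi}=\ip{z^\om}{X^*\xi}$ is square-summable. By (\ref{DLP}) this gives one inclusion.

Conversely, let $\widetilde{\mathcal{C}}x\in F^2_d$ and let $y=\Pi^\sigma\xi$. Then $\ip{y}{\Pi^\om x}=\ip{\xi}{\Pi^\tau x}$ if $\om=\sigma\tau$. For all other $\om$ this number vanishes, unless $\om$ is one of the finitely many prefixes of $\sigma$. So these numbers are square-summable in $\om$, and $p\mapsto\ip{y}{p(\Pi)x}$ has the form $p\mapsto \ip{h}{p(L)1}$ with $h\in F^2_d$. This functional is therefore weak-$*$ continuous for all $y$ in a dense subspace. Letting $y\to x$ shows that $x\in\Vac$.
\end{proof}

\begin{prop} \label{hull}
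An NC measure is weak-$*$ continuous if and only if it is dominated by a closable NC measure.
\end{prop}

\begin{proof}
Let $\lambda$ be closable. Then $p\mapsto\ip{y}{p(\Pi_\lambda)\xi_\lambda}$ is weak-$*$ continuous for a dense set of $y$, so $\xi_\lambda$ is AC. If $\mu\leq\lambda$, then $p(\Pi_\lambda)\xi_\lambda\mapsto p(\Pi_\mu)\xi_\mu$ extends to a contraction which intertwines $\Pi_\lambda$ with $\Pi_\mu$. It takes bounded vectors to bounded vectors, so $\xi_\mu$ is AC by (\ref{DLP}).

Conversely, let $\xi_\mu$ be AC. By (\ref{DLP}), $\xi_\mu=\sum_{n\geq0}x_n$ with bounded vectors $x_n$ such that $\|x_n\|\leq4^{-n}$ for $n\geq1$. The Cauchy--Schwarz inequality gives $\mu\leq\lambda:=\sum 2^{n+1}\mu_{x_n}$. The form of $\lambda$ is a sum of bounded positive forms, so it is closable.
\end{proof}

\begin{remark} \label{system}
Weak-$*$ continuity can equally be defined on the operator system $\A+\A^*$, as in \cite{JM-LD}. If $x=X1$ is a bounded vector and $h=X^*x$, then $\mu_x$ is the restriction of the normal functional $a\mapsto\ip{h}{a1}+\ip{1}{ah}-\|x\|^2\ip{1}{a1}$. By (\ref{DLP}) and Ces\`aro approximation, every weak-$*$ continuous NC measure therefore extends weak-$*$ continuously to the weak-$*$ closure of $\A+\A^*$.
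\end{remark}

For the rest of this section let $b$ be inner, with $b(0)=0$. Put $K_b:=F^2_d\ominus F^2_d\,b$, and let $P$ be the projection onto the constants. The next lemma is the inner case of the free Clark theorem of \cite[Section 6]{JM}. We include its short proof.

\begin{lemma} \label{model}
The formula
$$ U_{\alpha,i}^*\,x:=L_i^*x+\oa\,x(0)\,L_i^*b; \qquad x\in K_b, $$
defines a Cuntz row isometry $U_\alpha$ on $K_b$, and $U_{\alpha,i}=(I+(\alpha-1)P)U_{1,i}$. The vector $\xi=1$ is cyclic, its NC measure is $\mu_\alpha$, and
\begin{equation} \label{forward}
\mathcal{C}x=x\,(1-\oa b)^{-1}.
\end{equation}
In particular $U_\alpha$ is unitarily equivalent to $\Pi_\alpha$.
\end{lemma}

\begin{proof}
The vectors $z^\om b$ are orthonormal, and so $\bigoplus_iL_iK_b=(K_b\ominus\C1)\oplus\C b$. The map $x\mapsto x-x(0)+\oa x(0)b$ is a unitary from $K_b$ onto this space. Following it by the column $(L_i^*)_i$ gives the column $(U_{\alpha,i}^*)_i$, which is therefore a unitary from $K_b$ onto $K_b\otimes\C^d$. The perturbation formula is immediate. Next,
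$$ x=x(0)(1-\oa b)+\sum_iz_i\,U_{\alpha,i}^*x, $$
and iteration gives $x=(\mathcal{C}x)(1-\oa b)$. So $\mathcal{C}$ is injective and $1$ is cyclic. Taking $x=1$ and comparing with (\ref{herglotz}) identifies the NC measure.
\end{proof}

\begin{prop} \label{innerCT}
For $x\in K_b$ let $\Gamma x:=\sum_\om\ip{z^\om x}{b}z^\om$. Then
$$ \Vac(U_\alpha)=\ov{\{x\in K_b:\ (1-\oa b)^{-1}\,\Gamma x\in F^2_d\}}. $$
On the other hand, $\mu_\alpha$ is always form-singular.
\end{prop}

\begin{proof}
Write $(1-\oa b)^{-1}=\sum c_\sigma z^\sigma$, so that $c_\sigma=((U_\alpha^\sigma)^*1)(0)$. Induction on the length of $\om\neq\emptyset$ gives
$$ (U_\alpha^\om)^*1=\oa\sum_{\om=\sigma\tau,\ \tau\neq\emptyset}c_\sigma(L^\tau)^*b. $$
Since $x\perp b$, it follows that $\widetilde{\mathcal{C}}x=\ov{x(0)}+\oa(1-\oa b)^{-1}\Gamma x$. Now apply Theorem \ref{reverse}.

The second claim is from \cite{JM-Fatou}. To see it, suppose $h=\mathcal{C}x\in F^2_d$. Then $h-\oa M_bh=x\in\ker M_b^*$, so $M_b^*h=\oa h$. As $b(0)=0$, the powers of $M_b^*$ tend strongly to zero. Hence $h=0$.
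\end{proof}

In (\ref{forward}) the series $b$ multiplies on the right, where it acts isometrically. In the reversed transform it multiplies on the left, where innerness gives no such control. For $d=1$ there is no difference. The next two sections show that for $d\geq2$ there is.

\section{Free inner functions and Markov chains} \label{sec:markov}

Let $d\geq2$, and let $m$ be normalized Lebesgue measure on $\T$. Suppose that $\psi$, $f_k$, $g_k$, $k\geq1$, are functions in the classical algebra $H^\infty(\D)$ such that:
\begin{itemize}
\item[(M1)] $\psi(0)=g_k(0)=0$, no $g_k$ vanishes identically, and $|\psi|^2+\sum_k|g_k|^2=1$ a.e.\ on $\T$.
\item[(M2)] $\|f_k\|_2=1$ and $f_k\perp\psi H^2$.
\item[(M3)] For every $\alpha\in\T$, the function $w_\alpha:=(1-|\psi|^2)/|1-\oa\psi|^2$ obeys $\int w_\alpha\,dm=1$.
\end{itemize}
The last condition says that the classical Clark measures of $\psi$ are absolutely continuous. Put $f_0:=1$, which also obeys (M2), and define
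\begin{equation} \label{bdef}
b:=\psi(z_1)+\sum_{k\geq1}g_k(z_1)\,z_2^k\,f_k(z_1).
\end{equation}
For $j\geq0$ and $k\geq1$ set
\begin{equation} \label{trans}
t_{jk}:=\frac{\oa f_jg_k}{1-\oa\psi}, \qquad P_\alpha(j,k):=\int_\T|t_{jk}|^2\,dm>0 .
\end{equation}

\begin{lemma} \label{stochastic}
The series $b$ is inner, $b(0)=0$, and $\zeta_j:=f_j(z_1)$ is a unit vector in $K_b$ for all $j \geq 0$. Moreover $t_{jk}\in zH^2$ and
$$ \sum_kP_\alpha(j,k)=\int|f_j|^2w_\alpha\,dm=1. $$
\end{lemma}

\begin{proof}
Write a free polynomial as $h=\sum_\sigma z^\sigma h_\sigma(z_1)$, where $\sigma$ runs over the words not ending in $1$. Then
$$ hb=\sum_\sigma z^\sigma(h_\sigma\psi)(z_1)+\sum_\sigma\sum_{n,k\geq1}\widehat{h_\sigma g_k}(n)\,z^\sigma z_1^nz_2^k\,f_k(z_1). $$
The words $\sigma1^n2^k$ are distinct and do not end in $1$. So the terms of the second sum are mutually orthogonal, and by (M2) they are orthogonal to the first sum. By (M1),
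$$ \|hb\|^2=\sum_\sigma\Big(\|h_\sigma\psi\|_2^2+\sum_k\|h_\sigma g_k\|_2^2\Big)=\|h\|^2. $$
Also $\ip{\zeta_j}{hb}=\ip{f_j}{h_\emptyset\psi}=0$, so $\zeta_j\in K_b$.

The remaining identity is a case of Aleksandrov's embedding theorem \cite{Alek2}, and can be seen directly. For $r<1$ let $w_{\alpha,r}:=1+2\re\sum_{n\geq1}(r\oa\psi)^n\geq0$. By (M2), $\int|f_j|^2w_{\alpha,r}\,dm=1$ for all $j\geq0$. As $r\to1$, $w_{\alpha,r}\to w_\alpha$ a.e., and all these functions have integral one by (M3). So the convergence holds in $L^1$. Since $f_j$ is bounded, $\int|f_j|^2w_\alpha\,dm=1$. Finally, $1-\oa\psi$ is outer, so $t_{jk}$ is a Smirnov function with boundary values in $L^2$, and it vanishes at $0$.
\end{proof}

Thus $P_\alpha(j,k)$, $j,k\geq1$, is the transition matrix of an irreducible Markov chain on $\N=\{1,2,\dots\}$. A function $h$ on $\N$ is \emph{harmonic} if $h(j)=\sum_kP_\alpha(j,k)h(k)$ for all $j$.

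\begin{thm} \label{markov}
Let $b$ be given by (\ref{bdef}), and fix $\alpha\in\T$.
\begin{enumerate}
\item If every bounded harmonic function is constant, then $U_\alpha$ is irreducible.
\item If the chain $P_\alpha$ is transient, then $U_\alpha$ is absolutely continuous.
\item If the chain $P_\alpha$ is recurrent, then $U_\alpha$ is irreducible and singular.
\end{enumerate}
\end{thm}

The proof rests on an expansion of the vectors $\zeta_j$. Write $U=U_\alpha$ and $U_i=U_{\alpha,i}$, and recall that $\zeta_0=1=\xi$. Every word of $b$ begins with $1$. So for $i\geq2$ we have $U_i^*=L_i^*|_{K_b}$, and, $U_i$ being an isometry, $U_i=L_i|_{K_b}$. In particular $U_i^*\zeta_j=0$ for $i\geq2$, and hence $\zeta_j$ lies in the range of $U_1$.

\begin{lemma} \label{expansion}
For all $j\geq0$,
\begin{equation} \label{expand}
\zeta_j=\sum_{n,k\geq1}\hat t_{jk}(n)\,U_1^nU_2^k\,\zeta_k .
\end{equation}
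\end{lemma}

\begin{proof}
As formal power series,
$$ (1-\oa b)^{-1}=(1-\oa\psi(z_1))^{-1}\Big(1+\oa\sum_kg_k(z_1)z_2^kf_k(z_1)\,(1-\oa b)^{-1}\Big). $$
Multiply on the left by $f_j(z_1)$ and use (\ref{forward}):
$$ \mathcal{C}\zeta_j=\frac{f_j}{1-\oa\psi}(z_1)+\sum_kt_{jk}(z_1)\,z_2^k\,\mathcal{C}\zeta_k. $$
Now apply $L_2^*(L_1^*)^n$. The map $\mathcal{C}$ is injective, intertwines $U_i^*$ with $L_i^*$, and is given by a right multiplication. Therefore
$$ U_2^*(U_1^*)^n\zeta_j=\sum_k\hat t_{jk}(n)\,z_2^{k-1}\zeta_k=\sum_k\hat t_{jk}(n)\,U_2^{k-1}\zeta_k. $$
The vectors $z_2^{k-1}\zeta_k$ are orthonormal. So the components of $\zeta_j$ in the mutually orthogonal ranges of the isometries $U_1^nU_2$ have squared norms summing to $\sum_k\|t_{jk}\|_2^2=1$. These components therefore add up to $\zeta_j$.
\end{proof}

Let $\Omega:=\{1,\dots,d\}^\N$ be the space of infinite words, and let $[\om]$ be the set of those beginning with $\om$. Since $U$ is Cuntz, there is a projection-valued measure $\E$ on $\Omega$ with $\E([\om])=U^\om(U^\om)^*$. It obeys
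$$ \E(\om A)=U^\om\,\E(A)\,(U^\om)^* $$
for Borel sets $A$. We say that $x$ is \emph{supported} on $A$ if $\E(A)x=x$.

The vector $U_1^nU_2^k\zeta_k$ is supported on $[1^n2^k1]$, and these sets are pairwise disjoint for $n\geq0$, $k\geq1$. Iterating (\ref{expand}), we find that the probability measure $\mathbb{P}:=\ip{\xi}{\E(\cdot)\xi}$ satisfies
$$ \mathbb{P}\big([1^{n_1}2^{j_1}\cdots1^{n_s}2^{j_s}1]\big)=\prod_{i=1}^s|\hat t_{j_{i-1}j_i}(n_i)|^2; \qquad j_0=0. $$
For each $s$ these numbers sum to one. Hence $\mathbb{P}$-almost every word has the form
\begin{equation} \label{word}
1^{n_1}2^{j_1}1^{n_2}2^{j_2}\cdots; \qquad n_i,j_i\geq1,
\end{equation}
and $(j_i)$ is a Markov chain with transition probabilities $P_\alpha$.

\begin{proof}[Proof of Theorem \ref{markov}]
(1) Let $T$ commute with all $U_i$ and $U_i^*$. Then $T$ commutes with $\E$. So its compression to
$$ \mathcal{M}:=\bigvee_{n\geq0,\ k\geq1}U_1^nU_2^k\zeta_k $$
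is diagonal in this orthonormal basis, with entries $h(k):=\ip{\zeta_k}{T\zeta_k}$. By (\ref{expand}), every $\zeta_j$ lies in $\mathcal{M}$, and $h$ is harmonic. So $h$ is a constant $c$, and the compression of $S:=T-cI$ to $\mathcal{M}$ is zero.

Let $\mathcal{N}$ be the closed span of $\mathcal{M}$ and the vectors $U_2^i\zeta_k$, $i,k\geq1$. It contains $\xi$ and is invariant for the adjoints of all the components of $U$. We have $S\xi\perp\mathcal{M}$ and $U_2^*S\xi=SU_2^*\xi=0$, so $S\xi\perp\mathcal{N}$. Consequently
$$ \ip{S^*\xi}{U^\om\xi}=\ip{(U^\om)^*\xi}{S\xi}=0; \qquad \om\in\F^d. $$
As $\xi$ is cyclic, $S^*\xi=0$ and then $S^*=0$.

(2) Let $A_k\subset\Omega$ be the set of words in which the block $12^k1$ occurs at the beginning and nowhere else. For $\om\neq\emptyset$ the sets $A_k$ and $\om A_k$ are disjoint. So every vector supported on $A_k$ is wandering, and belongs to $\Vac$. By invariance, so does every vector supported on one of the sets $\om A_k$.

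By transience, almost every sequence $(j_i)$ takes the value $k=j_1$ only finitely often. The block $12^k1$ then has a last occurrence in the word (\ref{word}). Hence $\xi$ is supported on the countable union of the sets $\om A_k$. It follows that $\xi\in\Vac$, and so $\Vac=K_b$.

(3) An irreducible recurrent chain has no non-constant bounded harmonic functions. So $U$ is irreducible by (1), and it suffices to find one vector which is not AC.

Start from $\zeta_1$ and apply (\ref{expand}) repeatedly, leaving a term alone once it ends in $\zeta_1$. After $s$ steps, the squared norm of the remaining terms is the probability that the chain has not yet returned to $1$. This tends to zero. Therefore
$$ \zeta_1=\sum_\gamma c_\gamma\,U_1U^\gamma\zeta_1, \qquad \sum_\gamma|c_\gamma|^2=1, $$
where $1\gamma$ runs over the words $1^{n_1}2^{j_1}\cdots1^{n_s}2^{j_s}$ with $n_i,j_i\geq1$, $j_s=1$, and $j_i\neq1$ for $i<s$.

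The block $121$ occurs in $1\gamma1$ only at the end. So none of the words $\gamma1$ is a prefix of another, and the isometries $L^{\gamma1}$ have orthogonal ranges. The series $r:=\sum c_\gamma z^{\gamma1}$ thus converges in norm to an isometry $r(L)\in\A$. Since $r(0)=0$, $r(L)^n\to0$ weak-$*$. However, the unit vector $y:=U_1^*\zeta_1$ obeys $\zeta_1=U_1y$, so that $r(U)y=y$. Then $\ip{y}{r(U)^ny}=1$ for all $n$, and $y$ is not AC.
\end{proof}

\section{Free Clark perturbations of prescribed spectral type} \label{sec:examples}

It remains to choose $\psi$, $f_k$ and $g_k$. The chain we want moves from $j$ to $j+1$, except that with a prescribed probability $\eps_j(\alpha)$ it falls back to $1$. To arrange this, we concentrate $f_j$ on a small arc where $|\psi|$ is close to one. On that arc $w_\alpha$ is concentrated where $\psi$ is close to $\alpha$, and so the functions $g_k$ can detect $\alpha$.

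\begin{prop} \label{design}
Let $\eps_j:\T\to[0,1]$, $j\geq1$, be continuous, and put $\eta_j:=2^{-j-2}$. There are $\psi,f_k,g_k$ obeying \textup{(M1)--(M3)} such that, for all $\alpha\in\T$ and $j\geq1$,
\begin{equation} \label{bounds}
P_\alpha(j,1)\geq\eps_j(\alpha)-\eta_j, \qquad P_\alpha(j,j+1)\geq1-\eps_j(\alpha)-\eta_j.
\end{equation}
If every $\eps_j$ is zero, one can take $\psi=0$.
\end{prop}

\begin{proof}
Identify $\D$ with the upper half-plane by $z=(x-i)/(x+i)$. Then $dm=dx/\pi(1+x^2)$, and $f\mapsto f/\sqrt{\pi}(x+i)$ is a unitary between the two Hardy spaces.

\smallskip
\emph{The function $\psi$.} Let
$$ \psi(x):=e^{ix}\,\frac{x-i}{x+2i}. $$
It vanishes at $x=i$, which is $z=0$, and $|\psi(x+iy)|\leq e^{-y}$. For real $x$,
\begin{equation} \label{psi}
1-|\psi(x)|^2=\frac{3}{x^2+4}, \qquad |\psi(x)-e^{ix}|=\frac{3}{|x+2i|}.
\end{equation}
The Herglotz function $H_\alpha:=(1+\oa\psi)/(1-\oa\psi)$ is continuous up to $\R$, and $H_\alpha(iy)\to1$ as $y\to\infty$. So $\re H_\alpha$ is the Poisson integral of $w_\alpha$. Evaluation at $i$ gives (M3).

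\smallskip
\emph{The functions $f_j$.} For real numbers $x_j$, to be chosen below, put
$$ F_j(x):=\frac{1}{\sqrt{2\pi}}\int_0^1e^{i(x-x_j)t}\,dt, \qquad f_j:=\sqrt{\pi}\,(x+i)F_j. $$
Then $f_j$ is bounded, $\|f_j\|_2=1$, and $f_j\perp e^{ix}H^2\supseteq\psi H^2$. This is (M2). The identity $\int |f_j|^2 w_\alpha \, dm = 1$ of Lemma \ref{stochastic} used only (M2) and (M3), so
$$ d\nu_{j,\alpha}:=|F_j|^2w_\alpha\,dx $$
is a probability measure on $\R$.

Let $R_j:=2^{j+8}$ and $I_j:=[x_j-R_j,x_j+R_j]$. Outside $I_j$,
$$ |F_j(x)|^2\leq\frac{2}{\pi(x-x_j)^2}\leq\frac{4}{\pi}\cdot\frac{1}{(x-x_j)^2+R_j^2}. $$
Hence, for any $x_j$ and $\alpha$,
\begin{equation} \label{tail}
\nu_{j,\alpha}(\R\setminus I_j)\leq\frac{4}{R_j}\,\re H_\alpha(x_j+iR_j)\leq\frac{12}{R_j}\leq\frac{\eta_j}{4}.
\end{equation}

Now fix $\delta>0$. If $x_j$ is large, then $|\psi(x)-e^{ix}|\leq\delta/2$ on $I_j$. At the points of $I_j$ where $|e^{ix}-\alpha|\geq\delta$, (\ref{psi}) then gives $w_\alpha(x)\leq12/\delta^2(x^2+4)$. So the $\nu_{j,\alpha}$-measure of the set of these points tends to zero as $x_j\to\infty$, uniformly in $\alpha$. Since $\eps_j$ is uniformly continuous, we can choose the $x_j$ one after another so that the $I_j$ are disjoint, $\kappa(x):=1/(1+x^2)\leq\eta_j/4$ on $I_j$, and
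\begin{equation} \label{conc}
\int_{I_j}|\eps_j(e^{ix})-\eps_j(\alpha)|\,d\nu_{j,\alpha}\leq\frac{\eta_j}{4}; \qquad \alpha\in\T.
\end{equation}

\smallskip
\emph{The functions $g_k$.} Define a partition of unity $(v_k)_{k \geq 1}$ on $\R$ as follows. On $I_j$ put $v_1=\eps_j(e^{ix})$ and $v_{j+1}=1-\eps_j(e^{ix})$. Off $\bigcup I_j$ put $v_1=1$. All other values are zero. Then
$$ u_k:=(1-\kappa)v_k+2^{-k}\kappa $$
is also a partition of unity. By (\ref{psi}) and the bound $u_k\geq2^{-k}\kappa$, the function $\log\big(u_k(1-|\psi|^2)\big)$ belongs to $L^1(m)$. Let $g_k$ be $z$ times the outer function with squared modulus $u_k(1-|\psi|^2)$. Then (M1) holds, and $P_\alpha(j,k)=\int u_k\,d\nu_{j,\alpha}$. By (\ref{tail}) and (\ref{conc}),
$$ P_\alpha(j,1)\geq\int_{I_j}(1-\kappa)\,\eps_j(e^{ix})\,d\nu_{j,\alpha}\geq\eps_j(\alpha)-\tfrac34\eta_j. $$
The same estimate with $1-\eps_j$ in place of $\eps_j$ bounds $P_\alpha(j,j+1)$.

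If all $\eps_j$ vanish, then (\ref{conc}) is trivial, and the remaining steps apply with $\psi=0$ and $w_\alpha=H_\alpha=1$.
\end{proof}

\begin{lemma} \label{chain}
Let $P_\alpha$ be a strictly positive transition matrix on $\N$ obeying (\ref{bounds}).
\begin{enumerate}
\item If $\sum_j\eps_j(\alpha)<\infty$, then the chain $(j_i)$ is transient, almost surely $j_{i+1}=j_i+1$ for all large $i$, and every bounded harmonic function is constant.
\item If $\sum_j\eps_j(\alpha)=\infty$, then the chain is recurrent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_j:=\prod_{l\geq j}P_\alpha(l,l+1)$. This is the probability that the chain started at $j$ moves up by one at every step.

(1) Here $\sum_j(1-P_\alpha(j,j+1))<\infty$, so $s_j>0$ and $s_j\to1$. Hence the chain is transient and $j_i\to\infty$. Applying the Markov property at the first time that $j_i\geq J$, and letting $J\to\infty$, gives the second claim. If $h$ is bounded and harmonic, then
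$$ |h(j)-h(j+1)|\leq2\|h\|_\infty\,(1-P_\alpha(j,j+1)), $$
so $h$ has a limit $c$ at infinity. As $h(j)$ is the expectation of $h(j_i)$ for the chain started at $j$, it follows that $h\equiv c$.

(2) Here $1-P_\alpha(j,j+1)\geq\eps_j(\alpha)-\eta_j$, so every $s_j$ is zero. The chain therefore almost surely takes a first step which is not of the form $l\to l+1$. By (\ref{bounds}), the probability that this step ends anywhere other than $1$ is at most $\sum_l2\eta_l=\frac12$. So from every state, the chain reaches $1$ in positive time with probability at least $\frac12$. Let $q$ be the supremum, over all starting states, of the probability of not doing so. The Markov property gives $q\leq q/2$, and $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
Write $E$ as an increasing union of compact sets $E_n$. Let $\delta_n(\alpha)$ be the distance from $\alpha$ to $E_n$, or $1$ if $E_n$ is empty. For fixed $n$, the continuous functions
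$$ \min\{1,l\delta_n\}-\min\{1,(l-1)\delta_n\}; \qquad l\geq1, $$
take values in $[0,1]$ and sum to the indicator of $\T\setminus E_n$. Enumerate all of them, for $n, l \geq 1$, as $\eps_1,\eps_2,\dots$. Then $\sum_j\eps_j(\alpha)$ is the number of $n$ with $\alpha\notin E_n$, and this is finite exactly when $\alpha\in E$. Define $b$ by (\ref{bdef}) and Proposition \ref{design}. The theorem follows from Lemma \ref{chain} and Theorem \ref{markov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Apply Proposition \ref{design} with $\eps_j=0$ and $\psi=0$. By Lemma \ref{chain} and Theorem \ref{markov}, the Clark row isometry $U$ at the parameter $1$ is irreducible and absolutely continuous. Let $\E$ be its projection-valued measure.

A \emph{run} in a word is a maximal non-empty block of $2$'s. Let $\Omega_0$ be the set of infinite words having infinitely many runs, of lengths $j_1,j_2,\dots$, such that $i-j_i$ is eventually constant. Call this constant $\ell$, and put $\ell=0$ off $\Omega_0$. By Lemma \ref{chain}(1), $\xi$ is supported on $\Omega_0\cap[1]$. If $\sigma$ belongs to this set and $\om$ is a finite word with $n(\om)$ runs, then $\ell(\om\sigma)=\ell(\sigma)+n(\om)$.

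Fix $\alpha\in\T$. The unitary $W:=\int\oa^{\,\ell}\,d\E$ therefore obeys
$$ WU^\om\xi=\oa^{\,n(\om)}\,U^\om W\xi. $$
So $W\xi$ is cyclic for $U$, and
$$ \ip{U^\om W\xi}{W\xi}=\oa^{\,n(\om)}\ip{U^\om\xi}{\xi}. $$
Since $\psi=0$, each word of $b$ begins with $1$ and has exactly one run. Each word of $b^n$ thus has exactly $n$ runs, and
$$ \sum_\om\ip{U^\om W\xi}{W\xi}z^\om=\sum_{n\geq0}\oa^{\,n}b^n=(1-\oa b)^{-1}. $$
This says that the NC measure of the cyclic vector $W\xi$ is $\mu_\alpha$. Hence $\Pi_\alpha$ is unitarily equivalent to $U$.
\end{proof}

\begin{cor} \label{twoLD}
Let $d\geq2$. There is a non-zero NC measure which is both weak-$*$ continuous and form-singular. The cone of closable NC measures is not hereditary, and the Lebesgue decomposition by forms is not additive.
\end{cor}

\begin{proof}
Let $\mu$ be a Clark measure of the function in Theorem \ref{mainB}. It is weak-$*$ continuous, and it is form-singular by Proposition \ref{innerCT}. By Proposition \ref{hull}, $\mu\leq\lambda$ for a closable $\lambda$. The sum $\lambda=\mu+(\lambda-\mu)$ has zero form-singular part, although its first summand is form-singular.
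\end{proof}

\begin{remark}
The NC Radon--Nikodym derivative of \cite{JM-Fatou} is zero for this $\mu$. So for $d\geq2$, a weak-$*$ continuous NC measure is not determined by its Radon--Nikodym derivative.
\end{remark}

\section{The free Aleksandrov disintegration and Aronszajn--Donoghue theorems} \label{sec:AD}

Now let $b$ be any free Schur function. The argument below is a form of spectral averaging, as in \cite{Alek1,SW}.

\begin{lemma} \label{average}
For every free polynomial $p$, the function $\alpha\mapsto\mu_\alpha(p^*p)$ is continuous, and
$$ \int_\T\mu_\alpha(p^*p)\,dm(\alpha)=\|p\|^2_{F^2_d}. $$
\end{lemma}

\begin{proof}
The left side of (\ref{herglotz}) is $1+2\sum_{n\geq1}\oa^{\,n}b^n$. As $|b(0)|<1$, each of its coefficients converges uniformly in $\alpha$, and its average is the constant series $1$. So $\mu_\alpha(I)$ has average one, and $\mu_\alpha(L^\om)$ has average zero for $\om\neq\emptyset$. Finally, $p(L)^*p(L)$ is $\|p\|^2_{F^2_d}I$ plus a finite linear combination of these $L^\om$ and their adjoints.
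\end{proof}

\begin{thm} \label{AD}
Let $\pi$ be any row isometry on $\cK$. There is a Lebesgue null $F_\sigma$ set $N\subset\T$ such that, for $\alpha\notin N$, every bounded operator $X$ with $X\Pi_{\alpha,i}=\pi_iX$, $1\leq i\leq d$, has its range in $\Vac(\pi)$.
\end{thm}

\begin{proof}
Let $D$ be the set of pairs $(\alpha,y)\in\T\times\cK$ such that
$$ \|p(\pi)y\|^2\leq\mu_\alpha(p^*p) \qquad \text{for all free polynomials } p. $$
This set is bounded. When $\cK$ has the weak topology, it is compact and metrizable.

Fix $e\perp\Vac(\pi)$ and $\delta>0$. Let $N(e,\delta)$ be the projection to $\T$ of the compact set $\{(\alpha,y)\in D:\ \re\ip{e}{y}\geq\delta\}$. A continuous surjection of compact metric spaces has a Borel right inverse \cite{FM}. So there is a Borel choice $\alpha\mapsto(\alpha,y_\alpha)$ of points in this set, for $\alpha\in N(e,\delta)$. Put $y:=\int_{N(e,\delta)}y_\alpha\,dm$. By Lemma \ref{average},
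$$ \|p(\pi)y\|\leq\int_\T\mu_\alpha(p^*p)^{1/2}\,dm\leq\|p\|_{F^2_d}. $$
Hence $y\in\Vac(\pi)$, and $0=\re\ip{e}{y}\geq\delta\,m(N(e,\delta))$.

Let $N$ be the union of the compact null sets $N(e,1/n)$, where $n\geq1$ and $e$ runs over a countable dense subset of $\Vac(\pi)^\perp$. If $\alpha\notin N$ and $(\alpha,y)\in D$, then $y\in\Vac(\pi)$. For an intertwining contraction $X$, this applies to $y=X\xi_{\mu_\alpha}$. Since $\xi_{\mu_\alpha}$ is cyclic and $\Vac(\pi)$ is closed and invariant, the range of $X$ lies in $\Vac(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
A common direct summand of $\Pi_\alpha$ and $\pi$ gives an intertwining partial isometry whose range reduces $\pi$. For $\alpha\notin N$ this range lies in $\Vac(\pi)$. It is zero because $\pi$ is singular.
\end{proof}

In particular the exceptional set is both null and meagre. It is smaller still when $\pi$ has a normal invariant state. The following extends the finiteness phenomenon of \cite{JMS} from rational to arbitrary inner functions.

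\begin{prop} \label{count}
Let $b$ be inner with $b(0)=0$, and let $\pi$ be a row isometry on $\cK$. Suppose that $\rho\geq0$ is trace class, $\sum_i\pi_i^*\rho\pi_i=\rho$, and $\ker\rho$ contains no non-zero reducing subspace for $\pi$. Then the set of $\alpha$ for which $\Pi_\alpha$ is not disjoint from $\pi$ is countable, and has at most $\operatorname{rank}\rho$ points.
\end{prop}

\begin{proof}
For each such $\alpha$ choose a non-zero $X_\alpha:K_b\to\cK$ which intertwines $U_{\alpha,i}$ with $\pi_i$, and also their adjoints. Put $y_\alpha:=X_\alpha1$. The space $\ker\rho$ is $\pi$-invariant. If it contained $y_\alpha$, it would contain the closed range of $X_\alpha$, which is reducing. So $\rho^{1/2}y_\alpha\neq0$.

By Lemma \ref{model}, $\sum_iU_{\alpha,i}U_{\beta,i}^*=I+(\alpha\ov\beta-1)P$. Thus $Y:=X_\alpha X_\beta^*$ obeys
$$ \sum_i\pi_iY\pi_i^*=Y+(\alpha\ov\beta-1)\,y_\alpha\ip{y_\beta}{\cdot\,}. $$
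Multiplying by $\rho$ and taking traces gives $\ip{y_\beta}{\rho y_\alpha}=0$ for $\alpha\neq\beta$. The non-zero vectors $\rho^{1/2}y_\alpha$ are therefore mutually orthogonal.
\end{proof}

\begin{remark}
For $d=1$ the exceptional set in Theorem \ref{mainC} is always countable. We do not know whether it can be uncountable for a singular $\pi$ when $d\geq2$. For an absolutely continuous $\pi$ it can be the whole circle, by Theorem \ref{mainB}.
\end{remark}

\end{document}
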